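\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\en}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{On the stability of the Degasperis-Procesi peakons without sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Degasperis-Procesi peakon and the well-ordered trains of antipeakons and peakons are orbitally stable in $L^2$ until a shock forms, with no condition on the momentum density. The H\"older exponent is $3/4$, which is optimal for the peakon. After shocks have formed, the shape of the peakon remains stable but its speed does not: an arbitrarily small smooth perturbation can make the entropy solution tend to zero. Stability for all times is restored by the weight $(1+x^+)^\beta$ if and only if $\beta>1$.
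\end{abstract}

\section{Introduction}

The Degasperis-Procesi (DP) equation \cite{DP},
$$u_t-u_{txx}+4uu_x=3u_xu_{xx}+uu_{xxx},\qquad (t,x)\in\R_+\times\R,$$
is an integrable \cite{DHH} model for shallow water waves \cite{CL}. We use it in the form
\begin{equation}\label{DP}
u_t+\partial_x\Big(\frac12u^2+\frac32h\Big)=0,\qquad h=(1-\partial_x^2)^{-1}u^2 .
\end{equation}
It admits the travelling waves $\varphi_c(x-ct)$, with $\varphi_c=ce^{-|\cdot|}$, called peakons for $c>0$ and antipeakons for $c<0$. It also admits discontinuous solutions, which appear for instance when a peakon meets an antipeakon \cite{Lu}. With $v=(4-\partial_x^2)^{-1}u$, the $H^1$ solutions conserve
$$
E(u)=\int_\R\en,\quad \en=4v^2+5v_x^2+v_{xx}^2,\qquad\text{and}\qquad F(u)=\int_\R u^3 .
$$
Since $E(u)\le\|u\|_{L^2}^2\le4E(u)$, the natural space for stability is $L^2$.

Adapting the method of Constantin and Strauss \cite{CS}, Lin and Liu \cite{LL} proved the orbital stability of the peakon, with H\"older exponent $1/4$, when the momentum density $u_0-u_{0,xx}$ is a nonnegative measure. Kabakouala simplified their proof and treated trains of peakons \cite{Ka1,Ka2}. Khorbatly and Molinet \cite{KM} allowed a momentum density that is first negative and then positive, and treated trains of antipeakons and peakons. To reach a precision $\eps$ they need an initial distance $\delta\le\eps^4$ that also depends on the total variation of the momentum, and bumps at distance $L$ cost an error $L^{-1/8}$. Asymptotic stability is known in the same two classes \cite{Mo,Kh}. To our knowledge no stability result is available outside these classes, and the peakon is spectrally unstable in $L^2$ \cite{LP}.

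Luo, Ye and Yin \cite{LYY} recently showed that every smooth solution whose momentum violates the sign condition of \cite{KM} breaks in finite time. Removing this condition therefore raises two questions: what happens before the breaking, and what happens afterwards. We answer both.

An \emph{entropy solution} on $[0,T)$, $T\le\infty$, is a weak solution
$$u\in C([0,T);L^2)\cap L^\infty_{loc}([0,T);L^\infty)\cap BV_{loc}((0,T)\times\R)$$
of \eqref{DP} whose shocks all jump downwards. Every $u_0\in L^1\cap BV$ generates a global one \cite{CK}. The energy dissipated by the shocks,
$$\D(t)=E(u_0)-E(u(t)),$$
is nondecreasing. Any weak solution in $C([0,T);H^1)$ is an entropy solution with $\D\equiv0$. This covers the solutions of \cite{LL,Ka1,Ka2,KM} and all strong solutions up to their breaking time.

\begin{theorem}[Stability of a single peakon]\label{T1}
Let $0<c_*<c$. There exist $C,\delta_0>0$ such that any entropy solution with $\|u_0-\varphi_c\|_{L^2}\le\delta\le\delta_0$ has the following properties.
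\begin{enumerate}
\item[(i)] For all $t\in[0,T)$,
$$\inf_{z\in\R}\|u(t)-\varphi_c(\cdot-z)\|_{L^2}\le C\big(\delta^{3/4}+\D(t)^{1/2}\big).$$
The exponent $3/4$ cannot be increased, even for nonnegative momentum densities.
\item[(ii)] Let $c_E(t)=\sqrt{3E(u(t))}$. As long as $c_E(t)\ge c_*$,
$$\inf_{z\in\R}\|u(t)-\varphi_{c_E(t)}(\cdot-z)\|_{L^2}\le C\delta^{1/8}.$$
\item[(iii)] If $T=\infty$ and $c_E\ge c_*$ on $\R_+$, there exist $c_\infty>0$ and a function $\xi$ such that, for every $R>0$,
$$\lim_{t\to\infty}\|u(t)-\varphi_{c_\infty}(\cdot-\xi(t))\|_{L^2(\xi(t)-R,\infty)}=0 .$$
\end{enumerate}
\end{theorem}

Once $c_E(t)<c_*$, the distance in (ii) is at most $3c_*$. Hence it tends to $0$ with $\delta$, uniformly in time: the family of all peakons is $L^2$-stable near $\varphi_c$.

\begin{theorem}[Stability of a train]\label{T2}
Let $N_\pm\ge0$ with $N_-+N_+\ge1$, and let $c_{-N_-}<\dots<c_{-1}<0<c_1<\dots<c_{N_+}$. There exist $C,\gamma,\delta_0>0$, depending only on these speeds, with the following property. Assume that $z_i-z_j\ge L$ for $i>j$, and that $u$ is an entropy solution with
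$$w_0:=u_0-\sum_i\varphi_{c_i}(\cdot-z_i),\qquad\|w_0\|_{L^2}+e^{-\gamma L}\le\delta\le\delta_0 .$$
Then, as long as $\D(t)\le\delta_0$, there are $\xi_i(t)$ with $\xi_i(t)-\xi_j(t)\ge L/2$ for $i>j$ and
\begin{equation}\label{main}
\Big\|u(t)-\sum_i\varphi_{c_i}(\cdot-\xi_i(t))\Big\|_{L^2}\le C\big(\delta^{3/4}+\D(t)^{1/2}\big).
\end{equation}
For $t\ge1$ the $L^\infty$ norm of this difference is at most $C(\delta^{1/2}+\D(t)^{1/3})$.
\end{theorem}

With $\D\equiv0$, Theorems \ref{T1}(i) and \ref{T2} remove from the two theorems of \cite{KM} both the sign condition and the bound on the momentum. They also replace the $L^2$ errors $\delta^{1/4}$ and $L^{-1/8}$ by $\delta^{3/4}$ and $e^{-3\gamma L/4}$. The dissipation is small when the perturbation decays ahead of the waves.

\begin{theorem}[Stability past wave breaking]\label{T3}
In Theorem \ref{T2}, consider either a peakon, with $\Omega=(z_1,\infty)$, or an antipeakon-peakon profile, with $\Omega=\R\setminus[z_{-1},z_1]$. Let $\langle x\rangle=1+\operatorname{dist}(x,\R\setminus\Omega)$. If
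$$\|w_0\|_{L^1(\Omega)}+\|\langle x\rangle^{1/2}w_0\|_{L^2}+e^{-\gamma L}\le\delta$$
and $\delta$ is small enough, then for all $t\in[0,T)$ one has $\D(t)\le C\delta$, and the left-hand side of \eqref{main} is at most $C\delta^{3/4}$. For the peakon this exponent is optimal.
\end{theorem}

Without such decay, orbital stability is false.

\begin{theorem}[Destruction of the peakon]\label{T4}
Let $c>0$, and let $m\in C_c^\infty(0,\infty)$ be nonnegative with $\int m=2c$. The entropy solution emanating from $u_0=\varphi_c-(1-\partial_x^2)^{-1}m$ satisfies
$$\|u(t)\|_{L^2}^2\le\frac2t\int_\R x\,m(x)\,dx,\qquad t>0 .$$
If $\omega\ge1$, $0\le\omega'\le\omega$ and $\int_0^\infty dx/\omega=\infty$, one can choose $m$ so that $u_0-\varphi_c$ and any given number of its derivatives are arbitrarily small in $L^2(\omega\,dx)$.
\end{theorem}

Taking $\omega=1$, the peakon is unstable under perturbations that are small in any $H^j$. On the other hand, if $\omega\ge1$ is nondecreasing and $\int_0^\infty dx/\omega<\infty$, then $\omega\gtrsim1+x^+$, and by Cauchy-Schwarz the norm of $L^2(\omega\,dx)$ controls that of Theorem \ref{T3}. Thus, among the weights $\omega\ge1$ with $0\le\omega'\le\omega$, \emph{the peakon is stable under perturbations small in $L^2(\omega\,dx)$ if and only if $\int_0^\infty dx/\omega<\infty$}. We do not know whether smallness in $L^1\cap L^2$ suffices in Theorem \ref{T3}, nor whether that theorem extends to longer trains. The exponent $1/8$ and the power of $\D$ are not claimed to be optimal.

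The proofs use the functions $a,b=2v\pm3v_x+v_{xx}$ and the two integral identities of Lin and Liu. The evolution of $a$ and $b$ along the characteristics of strong solutions was computed in \cite{LYY} to study blow-up. We use it in conservation form, across shocks. From \cite{KM} we take two ideas: a missing sign can be produced by the dynamics, and a one-sided bound on $u_x$ turns $L^2$ estimates into $L^\infty$ estimates. Here the sign that is produced is that of $b$, whose negative part decays exponentially near a peak for any small perturbation. Trains are handled by the monotonicity method of \cite{MMT,EM,Ka2}. Theorem \ref{T4} is suggested by the collisions described in \cite{Lu}: a peakon absorbs the negative mass that it meets, and a large mass can have a small $L^2$ norm.

We write $f^\pm=\max(\pm f,0)$. The letters $C$ and $\kappa$ denote large and small positive constants. They, and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the given speeds. Differential inequalities hold in the sense of distributions.

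\section{Entropy solutions}

\begin{proposition}[Coclite and Karlsen \cite{CK}]\label{CK}
For $u_0\in L^1\cap BV$, \eqref{DP} has a unique entropy solution in $L^\infty_{loc}(\R_+;L^1\cap BV)$. It is the limit in $L^1_{loc}$, as $\eps\to0$, of the solutions of
\begin{equation}\label{visc}
u_t+\partial_x\Big(\frac12u^2+\frac32h\Big)=\eps u_{xx}
\end{equation}
whose data are mollifications of $u_0$. These belong to $C(\R_+;H^j)$ for every $j$.
\end{proposition}

Let $u_->u_+$ be the left and right values at a shock, and $\bar u=(u_-+u_+)/2$. We denote by $\mu$ the measure carried by the shocks with density $\frac16(u_--u_+)^3$ with respect to $dt$. We set
\begin{align*}
p&=6v+3v_x=3\int_x^\infty e^{2(x-z)}u\,dz,& a&=p-u,& A&=\int_x^\infty e^{x-z}a^2\,dz,\\
q&=6v-3v_x=3\int_{-\infty}^x e^{2(z-x)}u\,dz,& b&=q-u,& B&=\int_{-\infty}^x e^{z-x}b^2\,dz .
\end{align*}
The symmetry $u\mapsto-u(t,-x)$ of \eqref{DP} exchanges $(p,a,A)$ with $(-q,-b,B)$, and peakons with antipeakons. The next lemma is proved in the appendix.

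\begin{lemma}\label{Lid}
For $u\in L^2\cap L^\infty$,
\begin{gather}
p_x=3a-p,\qquad q_x=q-3b,\qquad h+h_x=\tfrac13p^2+A,\qquad h-h_x=\tfrac13q^2+B,\label{s1}\\
\en=a^2-\partial_x(4vv_x+6v^2+3v_x^2)=b^2-\partial_x(4vv_x-6v^2-3v_x^2),\label{s2}\\
u^3=(3p-a)a^2-\tfrac13\partial_x(p^3)=(3q-b)b^2+\tfrac13\partial_x(q^3).\label{s3}
\end{gather}
An entropy solution satisfies $v_t=-\frac12h_x$ and
\begin{gather}
\partial_t\en+\partial_x\big(\tfrac23u^3-4u^2v+4vh+v_xh_x\big)=-\mu,\label{dE}\\
\partial_t(u^3)+\partial_x\big(\tfrac34u^4+\tfrac94(h^2-h_x^2)\big)=-3\bar u\mu,\label{dF}\\
\partial_t(a^2)+\partial_x\big(pa^2-\tfrac23a^3+pA\big)=-\mu,\label{da}\\
\partial_t(b^2)+\partial_x\big(qb^2-\tfrac23b^3\big)+\mu=-\partial_x(qB)=3bB-qb^2,\label{db}\\
\partial_t(b^-)^2+\partial_x\big((q+\tfrac23b^-)(b^-)^2\big)\le-q(b^-)^2,\label{dn}\\
\partial_t|a|+\partial_x\big(p|a|-\tfrac12a|a|\big)\le\tfrac32(a|a|+A).\label{dabs}
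\end{gather}
\end{lemma}

In particular $\D(t)=\mu((0,t)\times\R)$. For $u=\varphi_s$ and $x>0$,
\begin{equation}\label{peak}
p=se^{-x},\qquad a=0,\qquad b=2s(e^{-x}-e^{-2x}),\qquad 3v_{xx}=s(e^{-x}-2e^{-2x}),
\end{equation}
and $p(-x)=q(x)$, $a(-x)=b(x)$.

Given a critical point $\xi$ of $v$, we set $s=6v(\xi)$ and
$$(r,g)=(p,a)\ \text{ for }x>\xi,\qquad(r,g)=(q,b)\ \text{ for }x<\xi,\qquad k=3(s-r)+g .$$
Integrating \eqref{s2} and \eqref{s3} gives the identities of \cite{LL},
\begin{equation}\label{LL}
E(u)=\frac{s^2}3+\int g^2,\qquad F(u)=\frac23s^3+3s\int g^2-\int kg^2 .
\end{equation}
Finally, since $(1-\partial_x^2)\varphi_c$ is $2c$ times the Dirac mass,
\begin{equation}\label{quad}
E(u-\varphi_c(\cdot-z))=E(u)-4c\,v(z)+c^2/3 .
\end{equation}

\section{Some uniform $L^\infty$-estimates}

If $f_x\le\Gamma$, a positive value of $f$ persists to the left and a negative value persists to the right, with slope at most $\Gamma$. Hence
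\begin{equation}\label{interp}
\|f\|_{L^\infty}^3\le3\Gamma\|f\|_{L^2}^2 .
\end{equation}

\begin{lemma}\label{Lole}
An entropy solution satisfies $\|u(t)\|_{L^\infty}\le C(1+t^{-1/3})$ for $t>0$ and $u_x\le C$ for $t\ge1$, where $C$ depends only on a bound for $\|u_0\|_{L^2}$.
\end{lemma}

\begin{proof}
We recall Oleinik's inequality. If $f$ is bounded and $f_x\le\Gamma^2$, a bounded entropy solution of $u_t+uu_x=f$ on $[t_1,t_2]$ satisfies $u_x\le(t-t_1)^{-1}+\Gamma$. Indeed, once $f$ is mollified and viscosity is added, this bound is a supersolution of the equation for $u_x$, and Kruzhkov's theorem \cite{Kr} identifies the limit.

Here $f=-\frac32h_x$ and $f_x=\frac32(u^2-h)\le\frac32u^2$. Fix $t_0\ge0$ and $0<\tau_0\le1$ with $t_0+\tau_0<T$, and let
$$M=\sup_{0<\tau\le\tau_0}\tau^{1/3}\|u(t_0+\tau)\|_{L^\infty}<\infty .$$
Oleinik's inequality on $[t_0+\tau/2,t_0+\tau]$ gives $u_x(t_0+\tau)\lesssim(1+M)/\tau$. Then \eqref{interp} and the decay of $E$ give $M^3\lesssim(1+M)\|u_0\|_{L^2}^2$. Thus $M\le C$, and both claims follow.
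\end{proof}

Consequently, for $t\ge1$, the functions $v_x,p,q$ are uniformly Lipschitz in $(t,x)$, and $a_x,b_x\ge-C$. In particular $u,a,b$ have one-sided limits at every $x$. The next lemma lets us start all our arguments at time $1$.

\begin{lemma}\label{Lshort}
Let $U^0=\sum_i\varphi_{c_i}(x-z_i-c_it)$ and $w=u-U^0$. For $t\le1$, one has $\|w(t)\|_{L^2}\lesssim\delta$ under the hypotheses of Theorem \ref{T2}, and $\|w(t)\|_{L^1(\Omega)}+\|\langle x\rangle^{1/2}w(t)\|_{L^2}\lesssim\delta$ under those of Theorem \ref{T3}.
\end{lemma}

\begin{proof}
We take $\gamma\le1/2$. The Lipschitz function $U^0$ solves \eqref{DP} up to an error $f_0$. This error is a sum of terms $(1+3(1-\partial_x^2)^{-1})\partial_x(\varphi_i\varphi_j)$, where $\varphi_i\neq\varphi_j$ are two of its bumps, so it is $O(e^{-L/2})$ in $L^1$ and in the norms under consideration. With $f=-\frac32\partial_x(1-\partial_x^2)^{-1}((u+U^0)w)-f_0$, the entropy condition gives
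$$\partial_t(w^2)+\partial_x\big(\tfrac23w^3+U^0w^2\big)\le-U^0_xw^2+2wf,\qquad
\partial_t|w|+\partial_x\big(\tfrac12(u+U^0)|w|\big)\le|f| .$$
Let $\omega=1$ or $\omega=\min(\langle x\rangle,M)$. By Young's and the Cauchy-Schwarz inequalities, $\|\sqrt\omega f\|_{L^2}\lesssim\|\sqrt\omega w\|_{L^2}+\delta$. By Lemma \ref{Lole},
$$\frac d{dt}\int\omega w^2\lesssim t^{-1/3}\int\omega w^2+\delta^2 .$$
Gronwall's lemma and the limit $M\to\infty$ give the $L^2$ bounds. In the second inequality, the flux and the source are $O(\delta)$ in $L^1$. We integrate it against a Lipschitz cut-off equal to $1$ on $\Omega$ and to $0$ at distance $1$ from $\Omega$, and obtain the $L^1$ bound.
\end{proof}

\section{Dynamic estimates near a peak}\label{S4}

In this section $I$ is a time interval starting at $1$, and $\xi$ is a continuous function on $I$ with $v_x(t,\xi(t))=0$. We write $y=x-\xi(t)$, and we denote by $A_0,B_0$ the values of $A,B$ at $y=0$. We assume that $s(t)=6v(t,\xi(t))$ stays in a fixed compact subset of $(0,\infty)$, that $\|u_0\|_{L^2}\lesssim1$, and that
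\begin{equation}\label{H1}
|u-\varphi_s(y)|\le\alpha\ \text{ for }|y|\le1/\alpha,\ t\in I,\qquad\quad\|b^-(1)\|_{L^2(|y|<2)}\lesssim\delta .
\end{equation}
Here $\alpha$ is a small constant and $\delta$ is small. The constants below do not depend on $\alpha$, $\delta$ or $I$.

By Lemma \ref{Lole}, the functions $v,v_x,v_{xx},p,q,a,b$ are within $C\alpha$ of those of $\varphi_s(y)$ for $|y|\le1/(2\alpha)$. Hence $A_0+B_0\lesssim\alpha^2$ and, by \eqref{peak},
\begin{equation}\label{conc}
3v_{xx}\le-s/10\qquad\text{for }|y|\le1/2 .
\end{equation}

\subsection{Decay of $b^-$}

\begin{lemma}\label{Lpeak}
The functions $\xi$ and $s$ are Lipschitz. If $g_0$ is either one-sided limit of $g$ at $y=0$, then for a.e. $t$
\begin{equation}\label{mod}
\dot s=\frac32(B_0-A_0),\qquad\dot\xi-s=\frac{6g_0^2-3(A_0+B_0)}{4(s-3g_0)} .
\end{equation}
Moreover, with $\nu(t)=C\delta^{2/3}e^{-\kappa t}$,
\begin{equation}\label{key}
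b\ge-\nu\qquad\text{and}\qquad k\ge\kappa|y|-\nu\qquad\text{for }|y|\le1/2 .
\end{equation}
\end{lemma}

\begin{proof}
The Lipschitz bound follows from \eqref{conc} and the boundedness of $v_{xt}$. At $y=0$ we have $p=q=s$, so \eqref{s1} gives $h_x=\frac12(A_0-B_0)$ and $h=\frac13s^2+\frac12(A_0+B_0)$. The first formula is then $\dot s=6v_t=-3h_x$. Next, for a.e. $y$,
$$\frac d{dt}\,3v_x(t,\xi(t)+y)=\frac32(u^2-h)+\dot\xi\,(12v-3u).$$
We integrate in time and let $y\to0^\pm$, so that $v_x\to0$ and $u\to s-g_0$. This yields
$$0=(s-\dot\xi)(s-3g_0)+\tfrac32g_0^2-\tfrac34(A_0+B_0),$$
which is the second formula.

Let $\omega(y)=\min(1,(2-|y|)^+)$. By \eqref{dn},
$$\frac d{dt}\int\omega(b^-)^2\le\int\omega'\,(q+\tfrac23b^--\dot\xi)(b^-)^2-\int\omega\,q\,(b^-)^2 .$$
By \eqref{peak}, $b>0$ on $[1,2]$, $q+\frac23b^-<\dot\xi$ on $[-2,-1]$, and $q\ge\kappa$ on $[-2,2]$. The first integral is thus nonpositive, and $\int\omega(b^-)^2\lesssim\delta^2e^{-\kappa t}$. Since $b_x\ge-C$, a negative value of $b$ persists to the left. As in \eqref{interp}, we get $b\ge-\nu$ for $|y|\le1/2$.

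Finally, $a=b+6v_x$, and $v_x$ has the sign of $-y$ for $|y|\le1/2$. Therefore
$$k=3(s-6v)+3|v_x|+b\quad(y>0),\qquad\quad k=3(s-6v)+9|v_x|+b\quad(y<0).$$
By \eqref{conc}, $6v\le s$ and $|v_x|\ge\kappa|y|$ there. This proves \eqref{key}.
\end{proof}

\subsection{The leading peak}

We now suppose that there is no other bump on the right. Set
$$X(t)=\int_{y<0}e^{y/2}b^2\ \ge B_0,\qquad\phi(t)=\|a(t)\|_{L^2(y>1/2)} .$$
We assume, in addition to \eqref{H1}, that
\begin{equation}\label{H2}
|u-\varphi_s(y)|\le\alpha\ \text{ for }y\ge-\ell(t),\qquad\quad\|a(1)\|^2_{L^2(y>0)}+X(1)\lesssim\delta^2,
\end{equation}
where $1/\alpha\le\ell(t)\le\infty$ and $e^{-\ell(t)/4}\lesssim\delta^2e^{-\kappa t}$. Decreasing $\kappa$ in the definition of $\nu$, we have $e^{-\ell/4}\lesssim\nu^3$. For Theorem \ref{T3} we shall also have
\begin{equation}\label{H3}
\|a(1)\|_{L^1(y>0)}+\|y^{1/2}a(1)\|_{L^2(y>0)}\lesssim\delta .
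\end{equation}

\begin{proposition}\label{Pfront}
Set $\lambda=\delta^{1/2}$ if \eqref{H3} holds, and $\lambda=\delta^{1/4}$ otherwise. Then, on $I$,
$$A_0+X\lesssim\lambda^3,\qquad\quad u\le s+C\lambda\ \text{ for }y\ge-\ell .$$
Under \eqref{H3}, $s(t)\ge s(1)-C\delta$. If $I=[1,\infty)$, then $\int_{y>0}a^2+X\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1. Ahead of the peak.} For $M\ge2$, let
$$\omega_M(y)=M(1-e^{-y})^2\big(1-e^{-(y-1/4)/M}\big)\quad\text{for }y\ge1/4,$$
and $\omega_M=0$ elsewhere. On $y>1/4$, uniformly in $M$,
$$\omega_M\le y,\qquad\omega_M'\asymp e^{-y/M},\qquad e^{-y}\omega_M\le\tfrac12(1-e^{-y})\omega_M' .$$
On $y>0$ we have $|p-se^{-y}|+|a|+|\dot\xi-s|\lesssim\alpha$. By Fubini's theorem, $\int\omega_M'e^{-y}A=\int\omega_Me^{-y}a^2$ and $\int\omega_M'A\lesssim\int\omega_M'a^2$. Hence \eqref{da} gives
\begin{equation}\label{outer}
\begin{aligned}
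\frac d{dt}\int\omega_Ma^2&\le\int\omega_M'\big[(p-\tfrac23a-\dot\xi)a^2+pA\big]\\
&\le\int\big[se^{-y}\omega_M-s(1-e^{-y})\omega_M'+C\alpha\,\omega_M'\big]a^2\le-\kappa\int_{y>1/4}e^{-y/M}a^2 .
\end{aligned}
\end{equation}
With $M=2$ we get $\phi\lesssim\delta$. Under \eqref{H3}, letting $M\to\infty$ gives $\int_I\phi^2dt\lesssim\delta^2$.

If $I=[1,\infty)$, then $\phi\to0$. Indeed,
$$\sup_t\int_{y>M}a^2\lesssim M^{-1}\int\omega_Ma(1)^2\longrightarrow0\quad\text{as }M\to\infty$$
by dominated convergence, while $\int_{y>1/4}e^{-y/2}a^2$ is integrable in time. So the nonincreasing function $\int\omega_2a^2$ tends to $0$.

\emph{Step 2. Behind the peak.} By \eqref{db},
$$\dot X\le(\dot\xi-s+\tfrac23b)b^2\big|_{y=0^-}-\frac12\int_{y<0}e^{y/2}(q+\dot\xi+\tfrac23b)b^2+3\int_{y<0}e^{y/2}bB .$$
On $[-\ell/2,0]$ we have $q\ge-C\alpha$ and $|b|\lesssim\alpha$, and $\int_{y<0}e^{y/2}B\le2X$. The region $y<-\ell/2$ contributes $O(\nu^3)$. By \eqref{mod}, the boundary term is at most $C|b(0^-)|^3$. Since $a_x,b_x\ge-C$,
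$$-\nu\le b(0^-)\le b(0^+)=a(0^+)\le CA_0^{1/3}.$$
Therefore
\begin{equation}\label{left}
\dot X+\kappa X\lesssim A_0+\nu^3 .
\end{equation}

\emph{Step 3. Just ahead of the peak.} For $M\ge1$, let $\chi_M=e^{6y}$ on $[0,1/2]$ and $\chi_M=e^3(1-(y-1/2)/M)^+$ for $y\ge1/2$. Set $V_M=\int_{y>0}\chi_M|a|$ and $f=(p-\dot\xi)|a|-\frac12a|a|$. By \eqref{dabs},
$$\dot V_M\le f(0^+)+\int_{y>0}\Big[\chi_M'f+\frac32\chi_M(a|a|+A)\Big].$$
The region $y>1/2$ contributes $O(\phi^2+M^{-1/2}\phi)$.

On $0<y<1/2$ we have $p\le s$ and $p-\frac12a=6v-\frac12b\le s+\nu$. We use the first bound where $a\ge0$ and the second where $a<0$. This gives
$$f\le\beta|a|-\tfrac12(a^+)^2,\qquad\beta:=\nu+(s-\dot\xi)^+\lesssim\nu+A_0+B_0,$$
the last bound coming from \eqref{mod}. As $a(0^+)\ge-\nu$, it follows that $f(0^+)\le\beta^2$. It also follows that
$$6f+\tfrac32a|a|\le6\beta|a|-\tfrac32a^2\le36\beta^2-\tfrac54a^2 .$$
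Moreover, $\int_0^{1/2}e^{6y}A\le\frac17\int_0^{1/2}e^{6y}a^2+C\phi^2$. Since $\frac54-\frac3{14}>1$ and $A_0\le\int_0^{1/2}a^2+\phi^2$, we obtain
$$\dot V_M+A_0\lesssim(A_0+B_0)^2+\nu^2+\phi^2+M^{-1/2}\phi .$$
Now $(A_0+B_0)^2\lesssim\alpha^2(A_0+X)$. Adding a small multiple of \eqref{left}, we find that $Z_M=V_M+\kappa_1X$ satisfies
\begin{equation}\label{Z}
\dot Z_M+\kappa(A_0+X)\lesssim\nu^2+\phi^2+M^{-1/2}\phi .
\end{equation}

\emph{Step 4. Conclusion.} By Cauchy-Schwarz, $Z_1^2\lesssim A_0+X$, so that
$$\dot Z_1+\kappa Z_1^2\lesssim\nu^2+\phi\lesssim\delta .$$
As $Z_1(1)\lesssim\delta$, this gives $Z_1\lesssim\delta^{1/2}$. It also gives $Z_1\to0$ if $I=[1,\infty)$.

Under \eqref{H3}, we integrate \eqref{Z}, use $Z_1\le Z_M$, and let $M\to\infty$. We get $Z_1(t)+\int_1^tA_0\lesssim\delta$, and then $s(t)\ge s(1)-C\delta$ by \eqref{mod}. In both cases $Z_1\lesssim\lambda^2$.

We claim that $|a|\lesssim\nu+V_1^{1/2}$ on $(0,1/2)$. Indeed $a_x\ge-C$, so a value $a(y_0)=\theta>0$ forces $a\ge\theta/2$ on $[y_0,y_0+\theta/2C]$. Similarly, a value $a(y_0)=-\theta\le-2\nu$ forces $a\le-\theta/2$ on $[y_0-\theta/2C,y_0]$. The latter interval lies in $y\ge0$, because $a=b+6v_x\ge-\nu-Cy$. In both cases $\theta^2\lesssim V_1$, which proves the claim.

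It follows that $A_0\lesssim(\nu+V_1^{1/2})V_1+\phi^2\lesssim\lambda^3$, and then $X\lesssim\lambda^3$ by \eqref{left}. The limit as $t\to\infty$ follows as well. Finally, $u=p-a\le s+C\lambda$ on $(0,1/2)$ and $u=q-b\le s+\nu$ on $(-1/2,0)$. In the rest of the region $y\ge-\ell$, \eqref{H2} gives $u<s$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The estimate in (i) is trivial when $\D(t)>\delta_0$. Otherwise it is the case $N_-=0$, $N_+=1$ of Theorem \ref{T2}, where $L$ can be taken as large as we wish. It remains to prove (ii), (iii) and the optimality.

\subsection{Stability of the shape}
For $t\le1$, (ii) follows from Lemma \ref{Lshort}. For $t\ge1$ let $s=6\sup v$ and $\eps^2=E(u)-s^2/3$, which are continuous in time. By \eqref{quad} and Lemma \ref{Lshort}, $\eps(1)+|s(1)-c|\lesssim\delta$.

Let $I$ be the largest interval starting at $1$ on which $c_E\ge c_*$ and $\eps\le\eps_0$, with $\eps_0$ small. If $\xi$ is a point of maximum of $v$, then \eqref{quad} and \eqref{LL} give
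$$\eps^2=E(u-\varphi_s(\cdot-\xi))=\int g^2 .$$
By Lemma \ref{Lole} and \eqref{interp}, $\|u-\varphi_s(\cdot-\xi)\|_{L^\infty}\lesssim\eps_0^{2/3}$. The point $\xi$ is therefore unique, by \eqref{conc}, and continuous in time. Since $b\ge0$ for a peakon, \eqref{H1} and \eqref{H2} hold with $\ell=\infty$.

Let $\Lambda=\frac23c_E^3-F(u)$. Since $c_E^2=s^2+3\eps^2$, \eqref{LL} gives
$$\Lambda=\int kg^2+\frac13(c_E-s)^2(2c_E+s),\qquad0\le c_E-s\lesssim\eps^2 .$$
In particular $\Lambda(1)\lesssim\delta^2$. By \eqref{dE}, \eqref{dF} and Proposition \ref{Pfront},
$$\Lambda(t)-\Lambda(1)=3\iint_{(1,t)\times\R}(\bar u-c_E)\,d\mu\le C\lambda\D(t)\lesssim\delta^{1/4}.$$
For $|y|\ge1/2$ we have $k=3s(1-e^{-|y|})+O(\alpha)\ge s$. The region $|y|\le1/2$ contributes $O(A_0+X)=O(\delta^{3/4})$ to both $\int g^2$ and $\int kg^2$. Hence $\eps^2\lesssim\delta^{1/4}$. For small $\delta$ the constraint $\eps\le\eps_0$ is never saturated, and (ii) follows.

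\subsection{Asymptotic stability}
In the setting of (iii), $I=[1,\infty)$ and Proposition \ref{Pfront} gives $\int_{y>-R}g^2\to0$. By \eqref{s1}, on each side of the peak, $r-se^{-|y|}$ is the convolution of $3g$ with a decaying exponential, taken between $0$ and $y$. Since $u=r-g$,
$$\|u-\varphi_s(y)\|_{L^2(y>-R)}\le4\|g\|_{L^2(y>-R)}\longrightarrow0 .$$
It remains to see that $s$ converges. Let $\omega(y)=\frac12\omega_2(-y)$. The computation \eqref{outer}, applied to \eqref{db} with $y$ replaced by $-y$, shows that $\int\omega b^2+\D$ is nondecreasing. Hence $\int\omega b^2$ converges. Since $0\le1-\omega\lesssim e^{y/2}$ for $y<0$ and $X\to0$, the integral $\int g^2$ converges. So does $s^2=3E-3\int g^2$.

\subsection{Optimality of the exponent}
By scaling, let $c=1$. Consider the two-peakon solution $u=m_1e^{-|x-x_1|}+m_2e^{-|x-x_2|}$. With $d=x_2-x_1$, it obeys \cite{DHH}
$$\dot d=(m_2-m_1)(1-e^{-d}),\qquad\dot m_2=-\dot m_1=2m_1m_2e^{-d}.$$
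Thus $m_1+m_2$ and $m_1m_2(1-e^{-d})^2$ are constant. We start from $m_1=1$, $m_2=\delta$, $x_1=0$, $x_2=1$. The momentum is nonnegative, $\D\equiv0$, and $u_0-\varphi_1=\delta e^{-|x-1|}$ is $O(\delta)$ in the norms of Theorems \ref{T1} and \ref{T3}.

While $m_1>m_2$ we have $d\le1$ and $\dot m_2\ge\kappa\delta$. So $m_1=m_2$ at some finite time. At that time $d\asymp\delta^{1/2}$, and on $(x_1,x_2)$ we have $u=1+O(d)$ and $u_x=O(d)$. If $|z-x_1|>1$, then $|u-\varphi_1(\cdot-z)|\ge\kappa$ on this interval. Otherwise, on one half of the interval, the derivative of $u-\varphi_1(\cdot-z)$ has a fixed sign and modulus at least $\kappa$. In both cases $\|u-\varphi_1(\cdot-z)\|_{L^2}\gtrsim d^{3/2}\asymp\delta^{3/4}$. \qed

\section{Stability of a train of well-ordered antipeakons-peakons}

We choose in turn a large $K\ge2$, then $\gamma=1/(16K)$, a small $\rho_0$, and a small $\delta_0$. Sums run over the indices $i\ne0$ of the train, and $c_0=0$. By Lemma \ref{Lshort}, it suffices to consider $t\ge1$.

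\subsection{Control of the distance between the peakons}
By Lemmas \ref{Lole} and \ref{Lshort} and by \eqref{interp}, the function $u(1)-U^0(1)$ is $O(\delta)$ in $L^2$ and $O(\delta^{2/3})$ in $L^\infty$. By \eqref{peak}, $v_x(1)$ has a nondegenerate zero $\xi_i(1)=z_i+c_i+O(\delta)$ for each $i$. We follow these zeros in time and set
$$U=\sum_i\varphi_{c_i}(\cdot-\xi_i(t)),\qquad s_i=6v(t,\xi_i(t)),\qquad\rho(t)=\delta+\sup_{1\le\tau\le t}\|(u-U)(\tau)\|_{L^2}.$$
Then $\rho(1)\lesssim\delta$.

As long as $\rho\le\rho_0$ and the $\xi_i$ are $L/2$ apart, we have
\begin{equation}\label{inf}
\|u-U\|_{L^\infty}\lesssim\rho^{2/3},\qquad|s_i-c_i|\lesssim\rho .
\end{equation}
The zeros therefore remain nondegenerate and can be continued. Hypothesis \eqref{H1} holds at each of them with $\alpha=C\rho_0^{2/3}$, after reflection if $i<0$. By \eqref{mod}, $|\dot\xi_i-c_i|\lesssim\rho_0^{2/3}$, so the $\xi_i$ move apart. From now on we work on the largest interval where $\rho\le\rho_0$ and $\D\le\delta_0$.

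Let $\Psi(x)=(1+e^{-x/K})^{-1}$. For $\pm i>0$ define
$$\sigma_i=\frac{c_i+c_{i\mp1}}2,\qquad\zeta_i(t)=z_i\mp\frac L3+\sigma_it,\qquad\Psi_i=\Psi(\pm(x-\zeta_i)),\qquad\Phi_i=\Psi_i-\Psi_{i\pm1},$$
where $\Psi_{\pm(N_\pm+1)}=0$. Let also $\Phi_0=1-\Psi_1-\Psi_{-1}$. These $\Phi_i$ form a partition of unity. For $\pm i>0$, $\Phi_i$ equals $\Psi_i(1-\Psi_{i\pm1})$ times a factor independent of $x$. Its logarithmic derivative is thus $\pm(1-\Psi_i-\Psi_{i\pm1})/K$, whence
\begin{equation}\label{Phi}
|\Phi_i'|\le K^{-1}\Phi_i(1-\Phi_i).
\end{equation}
We have $|\xi_j-\zeta_i|\ge L/4+\kappa t$ for all $i,j$. With $\mathcal V_j=\{|x-\xi_j|\le L/8\}$, the choice of $\gamma$ and \eqref{inf} give
\begin{equation}\label{zones}
\begin{gathered}
|\Psi_i'|\lesssim\delta^2e^{-\kappa t}\quad\text{and}\quad1-\Phi_j\lesssim\delta^2\qquad\text{on }\mathcal V_j,\\
|u|+|v|+|v_x|+h\lesssim\rho^{2/3}\qquad\text{outside }\textstyle\bigcup_j\mathcal V_j .
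\end{gathered}
\end{equation}

\subsection{Monotonicity property}
We have $u^2\le5\en$ and $|h_x|\le h$. Since $\Psi'(x+z)\le e^{|z|/K}\Psi'(x)$, we also have $\int|\Psi_i'|h\le2\int|\Psi_i'|u^2$. Thus \eqref{dE}, \eqref{dF} and \eqref{zones} give
\begin{align}
\frac d{dt}\int\Psi_i\en&=-\big(|\sigma_i|+O(\rho^{2/3})\big)\int|\Psi_i'|\en-\int\Psi_i\,\mu+O(\delta^2e^{-\kappa t}),\label{m1}\\
\frac d{dt}\int\Psi_iu^3&=O(\rho^{2/3})\int|\Psi_i'|\en-3\int\Psi_i\bar u\,\mu+O(\delta^2e^{-\kappa t}).\label{m2}
\end{align}
Let $\theta_0=\frac12\min_{i\neq0}|c_i|$ and
$$\theta=\theta_0\Phi_0+\sum_i|c_i|\Phi_i,\qquad\vartheta=\sum_i\sgn(c_i)\Phi_i=\Psi_1-\Psi_{-1},\qquad\mathcal L=\int(3\theta\en-\vartheta u^3).$$
By the ordering of the speeds, $\theta-\theta_0$ is a linear combination of the $\Psi_i$ with positive coefficients. Hence \eqref{m1} and \eqref{m2} yield
\begin{equation}\label{mono}
\mathcal L(t)-\mathcal L(1)+\kappa\sum_i\int_1^t\!\!\int|\Psi_i'|\en\le C\delta^2+3\Theta(t)\D(t),\qquad\Theta(t)=\sup_{[1,t]\times\R}(\vartheta u-\theta)^+ .
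\end{equation}
By \eqref{inf} and \eqref{zones}, $\Theta\lesssim\rho^{2/3}$.

\subsection{Localized estimates}
Let $r_i,g_i$ be the functions $r,g$ attached to the critical point $\xi_i$, and let $k_i=\sgn(c_i)(3(s_i-r_i)+g_i)$. We set
\begin{gather*}
\mathcal R=\int\Big(\Phi_0+\sum_i\Phi_i(1-\Phi_i)\Big)\en,\qquad\Sigma=\sum_i(s_i-c_i)^2,\\
\mathcal E=\mathcal R+\sum_i\int\Phi_i^2g_i^2,\qquad\mathcal Q=\mathcal R+\sum_i\int\Phi_i^2\min(|x-\xi_i|,1)\,g_i^2 .
\end{gather*}

\begin{lemma}\label{Lloc}
One has
\begin{gather}
\|u-U\|_{L^2}^2+\delta^2\asymp\mathcal E+\Sigma+\delta^2,\qquad\Sigma\lesssim\delta^2+\rho^4+\D^2,\label{norm}\\
\mathcal Q\lesssim\delta^2+\Theta\D+\D^2+\delta^{2/3}\rho^2+\rho^4 .\label{Q}
\end{gather}
\end{lemma}

\begin{proof}
We multiply \eqref{s2} and \eqref{s3} by $\Phi_i^2$ and integrate by parts on each side of $\xi_i$. By \eqref{Phi} and \eqref{zones},
\begin{align*}
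\int\Phi_i^2\en&=\frac13s_i^2+\int\Phi_i^2g_i^2+O(K^{-1}\mathcal R)+O(\delta^2),\\
\int\Phi_i^2u^3&=\frac23s_i^3+\int\Phi_i^2(3r_i-g_i)g_i^2+O(\rho^{2/3}\mathcal R+\delta^2).
\end{align*}
The constant in $O(K^{-1}\mathcal R)$ is absolute. Likewise $\int\Phi_i(1-\Phi_i)|u|^3\lesssim\rho^{2/3}\mathcal R+\delta^2$. Summing the first identity gives
\begin{equation}\label{Esum}
E(u)=\frac13\sum_is_i^2+\mathcal E+O(K^{-1}\mathcal R)+O(\delta^2).
\end{equation}
As in \eqref{quad}, $E(u-U)=E(u)-\frac13\sum_is_i^2+\frac13\Sigma+O(\delta^2)$. For $K$ large, this proves the first part of \eqref{norm}. In particular,
\begin{equation}\label{Ei}
\mathcal E+\Sigma\lesssim\rho^2,\qquad\int\Phi_i\en=\frac13s_i^2+O(\rho^2).
\end{equation}

Next we use the identity $cs^2-\frac23s^3=\frac13c^3-\frac13(s-c)^2(2s+c)$ and the bound $|s_i-c_i|\,\mathcal E\lesssim\Sigma+\rho^4$. For $K$ large and $\rho_0$ small, we obtain
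\begin{equation}\label{Lexp}
\mathcal L-\frac13\sum_i|c_i|^3=\sum_i\int\Phi_i^2k_ig_i^2+\mathcal R'+O(\Sigma+\rho^4+\delta^2),\qquad\mathcal R'\asymp\mathcal R .
\end{equation}
The right-hand side is $O(\rho^2)$, and it is $O(\delta^2)$ at $t=1$. Then \eqref{mono} gives $\int_1^t\!\int|\Psi_i'|\en\lesssim\rho^2+\D$. By \eqref{m1}, each $\int\Psi_i\en$, and hence each $\int\Phi_i\en$, varies by $O(\rho^2+\D)$ on $[1,t]$. By \eqref{Ei}, $|s_i-c_i|\lesssim\delta+\rho^2+\D$. This is the second part of \eqref{norm}.

Finally we bound $k_i$ from below. For $|x-\xi_i|\le1/2$, \eqref{key} gives $k_i\ge\kappa|x-\xi_i|-C\delta^{2/3}$. The sets $\mathcal V_j$ with $j\ne i$ contribute $O(\delta^2)$ to the integrals, by \eqref{zones}. Everywhere else,
$$k_i=3|c_i|(1-e^{-|x-\xi_i|})+O(\rho^{2/3})\ge|c_i| .$$
The right-hand side of \eqref{Lexp} is thus at least $\kappa\mathcal Q-C(\delta^{2/3}\rho^2+\Sigma+\rho^4+\delta^2)$. Now \eqref{Q} follows from \eqref{mono}.
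\end{proof}

\subsection{End of the proof of Theorem \ref{T2}}
Fix $t$, and let $\rho=\rho(t)$ and $\D=\D(t)$. By \eqref{inf} and \eqref{peak}, $|g_i|\lesssim\rho^{2/3}$ for $|x-\xi_i|\le1$ at all earlier times. We split the integrals at $|x-\xi_i|=\eta\rho^{2/3}$, with $0<\eta<1$, and get
$$\mathcal E\le C\eta\rho^2+\eta^{-1}\rho^{-2/3}\mathcal Q\qquad\text{on }[1,t].$$
We insert this in \eqref{norm}, take the supremum over $[1,t]$, and fix $\eta$ small. With \eqref{Q} and $\Theta\lesssim\rho^{2/3}$, this gives
$$\rho^{8/3}\lesssim\delta^2+\rho^{2/3}\D+\D^2+\delta^{2/3}\rho^2+\rho^4 .$$
The last term is absorbed since $\rho\le\rho_0$. Young's inequality then gives $\rho\lesssim\delta^{3/4}+\D^{1/2}$. For small $\delta_0$ the constraint $\rho\le\rho_0$ is never saturated, which proves \eqref{main}. The $L^\infty$ bound follows from \eqref{inf}. \qed

\subsection{Proof of Theorem \ref{T3}}
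We keep the above setting and apply Proposition \ref{Pfront} at $\xi_1$. We take $\ell=\infty$ for a single peakon, and $\ell=(\xi_1-\xi_{-1})/2\ge L/4+\kappa t$ for the pair. Then \eqref{H2} holds.

To check \eqref{H3}, write $u(1)=U^0(1)+w(1)$. On $y>0$, the contribution of $U^0(1)$ to $a$ is $O(\delta)$ and is supported in $y\lesssim\delta$, by \eqref{peak}. The contribution of $w(1)$ is $3\int_x^\infty e^{2(x-z)}w\,dz-w$, which is controlled by Lemma \ref{Lshort}. The antipeakon is treated by reflection.

Proposition \ref{Pfront} now gives $|s_i|\ge|c_i|-C\delta$. By \eqref{Esum},
$$E(u(t))\ge\frac13\sum_ic_i^2-C\delta\ge E(u_0)-C\delta .$$
Thus $\D\lesssim\delta$. For small $\delta$ the constraint $\D\le\delta_0$ is never saturated, so our estimates hold on $[1,T)$. Theorem \ref{T2} and \eqref{norm} give $\rho^2\lesssim\delta$ and $\Sigma\lesssim\delta^2$.

Proposition \ref{Pfront} also gives $\sgn(c_i)u\le|c_i|+C\delta^{1/2}$ on $\mathcal V_i$. With \eqref{zones} this yields $\Theta\lesssim\delta^{1/2}$, and \eqref{Q} becomes $\mathcal Q\lesssim\delta^{3/2}$. Finally, the bound $A_0+X\lesssim\delta^{3/2}$ at each peak gives
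$$\mathcal E\le\mathcal Q+\sum_i\int_{|x-\xi_i|\le1}g_i^2\lesssim\delta^{3/2}.$$
We conclude by \eqref{norm}. The optimality was shown in the previous section. \qed

\section{Proof of Theorem \ref{T4}}

Let $Y_0=0$ for $x<0$ and $Y_0=-\int_x^\infty m$ for $x>0$, and let $W_0=(1-\partial_x^2)^{-1}Y_0$. Since $\int m=2c$, we have
$$W_0'=-u_0,\qquad Y_0\le0,\qquad\int W_0=-\int x\,m .$$
Mollification preserves these three relations. We first let $u$ be the solution of \eqref{visc} with mollified data, and we define $W\in C(\R_+;L^1)$ by Duhamel's formula for
$$W_t-\eps W_{xx}=\frac12u^2+\frac32h,\qquad W(0)=W_0 .$$
Then $W_x=-u$ and
\begin{equation}\label{W}
\int W(t)=-\int x\,m+2\int_0^t\|u\|_{L^2}^2\,d\tau .
\end{equation}
The function $Y=W-W_{xx}=W+u_x$ is smooth, and it vanishes at infinity locally uniformly in time. Since $h_{xx}=h-u^2$, it satisfies
$$Y_t+uY_x-\eps Y_{xx}=u^2-u_x^2 .$$
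The functions $W\pm u=(1\pm\partial_x)^{-1}Y$ are averages of $Y$ against probability densities. At a point of global maximum of $Y(t)$ we thus have $W\pm u\le W+u_x$, that is, $|u|\le u_x$. Hence $Y_t\le0$ at such a point.

It follows that, for any $\eta>0$, the function $Y-\eta t$ cannot reach a positive maximum on a strip $[0,t_1]\times\R$. So $Y\le0$, and therefore $W=(1-\partial_x^2)^{-1}Y\le0$. By \eqref{W},
$$\int_0^\infty\|u\|_{L^2}^2\,d\tau\le\frac12\int x\,m .$$
By Proposition \ref{CK} and Fatou's lemma, the entropy solution satisfies the same bound. Since its energy is nonincreasing,
$$\|u(t)\|_{L^2}^2\le4E(u(t))\le\frac4t\int_0^t\|u\|_{L^2}^2\,d\tau\le\frac2t\int x\,m .$$

For the last assertion, let $\psi$ be a smooth probability density supported in $[-1,1]$, and set
$$I_R=\int_2^R\frac{dx}\omega,\qquad m=\frac{2c}{I_R}\;\psi*\frac{\mathbf 1_{[2,R]}}{\omega}.$$
Since $\omega(x)\le e^{|x-z|}\omega(z)$, the convolutions with $\psi^{(j)}$ and with $e^{-|\cdot|}$ are bounded on $L^2(\omega\,dx)$. Hence $\|\partial_x^j(u_0-\varphi_c)\|^2_{L^2(\omega dx)}\le C_j/I_R$, which tends to $0$ as $R\to\infty$. \qed

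\section{Appendix}

\subsection{Proof of Lemma \ref{Lid}}
The definitions give $p_x=2p-3u=3a-p$. Hence $u^2-a^2=p^2-2pa=(1-\partial_x)(p^2/3)$. Since $h+h_x=(1-\partial_x)^{-1}u^2$, this proves the formula for $h+h_x$. Moreover,
$$u^3-(3p-a)a^2=p^2(p-3a)=-p^2p_x .$$
The formulas involving $q$ and $b$ follow by symmetry. Identity \eqref{s2} is obtained by expanding $(2v\pm3v_x+v_{xx})^2$.

Applying $(4-\partial_x^2)^{-1}$ to \eqref{DP} gives $v_t=-\frac12h_x$. Therefore
$$a_t=\partial_x\big(\tfrac12u^2-\tfrac32(h+h_x)\big),\qquad b_t=\partial_x\big(\tfrac12u^2-\tfrac32(h-h_x)\big).$$
Using \eqref{s1}, $A_x=A-a^2$ and $B_x=b^2-B$, these equations read
$$a_t+\partial_x\big(pa-\tfrac12a^2\big)=\tfrac32(a^2-A),\qquad b_t+\partial_x\big(qb-\tfrac12b^2\big)=\tfrac32(B-b^2).$$

The functions $v,v_x,p,q$ are locally Lipschitz in $(t,x)$. By Vol'pert's chain rule \cite{Vo}, the classical computations therefore remain valid up to measures carried by the shocks. For a density $\eta$ that depends on $u$ and on these functions, the Rankine-Hugoniot condition shows that the shock term is
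$$-\frac12\int_{u_+}^{u_-}\eta_{uu}(\tau)\,(u_--\tau)(\tau-u_+)\,d\tau$$
per unit time. It equals $-\mu$ for $\eta=\en,a^2,b^2$, it equals $-3\bar u\mu$ for $\eta=u^3$, and it is nonpositive when $\eta$ is convex in $u$.

Away from the shocks, with $\zeta'(\tau)=\tau\eta'(\tau)$,
\begin{align*}
\partial_t\eta(a)+\partial_x\big(p\eta(a)-\zeta(a)\big)&=\tfrac32\eta'(a)(a^2-A)-(3a-p)\big(a\eta'(a)-\eta(a)\big),\\
\partial_t\eta(b)+\partial_x\big(q\eta(b)-\zeta(b)\big)&=\tfrac32\eta'(b)(B-b^2)-(q-3b)\big(b\eta'(b)-\eta(b)\big).
\end{align*}
For $\eta(\tau)=\tau^2$, the right-hand sides are $pa^2-3aA=-\partial_x(pA)$ and $3bB-qb^2=-\partial_x(qB)$. This gives \eqref{da} and \eqref{db}. Smooth convex approximations of $(\tau^-)^2$ and $|\tau|$ give \eqref{dn} and \eqref{dabs}, because $A,B\ge0$.

Finally, away from the shocks,
$$\en_t=-4vh_x-5v_x(h-u^2)-v_{xx}\big(h_x-(u^2)_x\big).$$
This is minus the derivative of the flux in \eqref{dE}, since $v_{xx}=4v-u$ and $h_{xx}=h-u^2$. Identity \eqref{dF} follows from $u^2h_x=\frac12\partial_x(h^2-h_x^2)$. \qed

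\end{document}
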